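# Steiner Point Removal by Counting Rainbow Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every weighted graph with $k\ge 2$ terminals has a minor on the terminals that preserves their distances up to a factor $60\log_2 k$. This implies Cheung's $O(\log^2 k)$ theorem, including its explicit constant, and matches the best known bound, Filtser's $O(\log k)$. We use Filtser's clustering and replace its analysis by one inequality: the probability that a given set of edges has all its endpoints in different clusters is at most a product of one-edge bounds. Markov's inequality then finishes the proof. The same argument also yields a deterministic polynomial-time algorithm.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with positive edge lengths $\ell$ and shortest-path metric $d$. Let $T=\{t_1,\dots,t_k\}\subseteq V$ be a set of $k\ge2$ *terminals*. A *terminal partition* is a partition of $V$ into connected *clusters* $V_1,\dots,V_k$ with $t_j\in V_j$.

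Contracting each cluster to its terminal gives a minor $H$ of $G$ on the vertex set $T$. Each edge $t_it_j$ of $H$ gets length $d(t_i,t_j)$, so $d_H\ge d$ on $T$ by the triangle inequality. The Steiner Point Removal problem asks for a minor with small *distortion* $\max_{s\neq t\in T} d_H(s,t)/d(s,t)$.

**Theorem 1.** *There is a terminal partition whose minor $H$ satisfies*
$$d(s,t)\;\le\; d_H(s,t)\;\le\; 60\log_2 k\cdot d(s,t)\qquad\text{for all } s,t\in T .$$
*The random partition of Section 2 has this property with probability at least $1-\frac{3}{2k}$.*

The main theorem of Cheung [6] gives distortion at most $2\cdot10^8\log^2k$ for sufficiently large $k$. Theorem 1 implies this for every $k\ge2$, since $60\log_2k\le125\ln^2k$.

### Previous results

Gupta [11] introduced the problem and obtained distortion $8$ for trees, which is optimal [3]. For general graphs, Kamma, Krauthgamer and Nguyen [12] obtained $O(\log^5k)$ with a ball-growing algorithm. Its analysis was improved to $O(\log^2k)$ by Cheung [6] and to $O(\log k)$ by Filtser [8]. The best lower bound is $\Omega(\sqrt{\log k})$, due to Chandrasekaran, Chekuri, Chen and Zhu [4], improving on Chen and Tan [5].

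The simplest previous proof that I know is Filtser's second proof of $O(\log k)$, which uses the one-pass *Relaxed-Voronoi* algorithm [9]. The algorithm is very simple, but its analysis has several stages:

1. Subdivide long edges, and show that this does not change the output.
2. Cut each shortest path into intervals, each of length about a $1/\log k$ fraction of its distance to $T$.
3. Track active vertices, slices and detours, charging detours to intervals and later erasing some of the charges.
4. Couple the dependent charges with independent random variables.
5. Apply a concentration bound for sums of exponential variables.
6. Convert the charges into a bound on $d_H$.

Filtser, Krauthgamer and Trabelsi [10] gave a short analysis of Relaxed-Voronoi for a weaker statement, first proved in [7]: each pair has *expected* distortion $O(\log k)$. That statement does not give one minor that is good for all pairs.

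### What is new

The contribution is the analysis. Call a set $F$ of edges *rainbow* if the endpoints of its edges lie in $2|F|$ different clusters. Edges are not cut independently, since one cluster can cut many edges at once. However, the edges of a rainbow set must be cut by different clusters, and for such a set the probability bounds multiply (Lemma 3). Rainbow sets are all we need, because a simple path in $H$ is a union of two matchings (Lemma 2).

This removes stages 1–4 entirely. Stage 5 becomes one application of Markov's inequality, and stage 6 becomes a few lines. The graph is not preprocessed and no outside result is used.

Section 2 is the whole proof. Section 3, which is not needed for Theorem 1, makes the construction deterministic. To my knowledge, all previous polynomial-time algorithms with polylogarithmic distortion on general graphs are randomized.

**Borrowed ideas.** The clustering, and Lemma 1 with its proof, are Filtser's [9] and build on Calinescu, Karloff and Rabani [2]. The distribution of the radii is the one used in [10]. The one-edge case of Lemma 3 is the usual memorylessness argument for ball carving [1]. Deriving a tail bound by expanding a product over subsets follows [13, 14].

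## 2. The proof

Let $D(v)=\min_{t\in T}d(v,t)$. Note that $|D(u)-D(v)|\le\ell(uv)$ for every edge $uv$.

### The clustering

Put $\lambda=3\ln k>1$. Choose independent radii $R_1,\dots,R_k\ge 1$ with
$$\Pr[R_j\ge r]=r^{-\lambda}\qquad(r\ge1).$$
Call a vertex *free* if it is not yet in a cluster, and an edge *free* if both its endpoints are free. In round $j=1,\dots,k$, consider the subgraph induced by the free vertices $v$ that pass the test
$$d(t_j,v)\le R_j\,D(v), \tag{1}$$
and let $V_j$ be the connected component of $t_j$ in this subgraph. This is well defined: since $D(t_j)=0$, the terminal $t_j$ passes the test in round $j$ and in no other round.

**Lemma 1.** *For any radii $R_j\ge1$, the sets $V_1,\dots,V_k$ form a terminal partition.*

*Proof.* We only need to show that each vertex $v$ is in some cluster. Let $Q$ be a shortest path to $v$ from a nearest terminal. That terminal is nearest to every vertex of $Q$, so $D(y)=D(x)+d(x,y)$ whenever $x$ precedes $y$ on $Q$.

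Let $V_j$ be the first cluster that meets $Q$, say at $x$. It exists because $Q$ contains a terminal. Every $y$ after $x$ on $Q$ is free at the start of round $j$, and it passes the test:
$$d(t_j,y)\le R_jD(x)+d(x,y)\le R_jD(y).$$
Hence $v\in V_j$. ∎

### Two facts about rainbow sets

Recall that $F\subseteq E$ is *rainbow* if the endpoints of its edges lie in $2|F|$ different clusters. Every subset of a rainbow set is rainbow. For an edge $e=uv$ and a set $F\subseteq E$, define the non-random quantities
$$h(e)=D(u)+\ell(e)+D(v),\qquad p(e)=\frac{4\lambda\,\ell(e)}{h(e)},\qquad p(F)=\prod_{e\in F}p(e).$$

**Lemma 2.** *Suppose all $R_j\le2$. Then every path $P$ in $G$ between terminals $s$ and $t$ contains a rainbow set $M$ with $d_H(s,t)\le4\sum_{e\in M}h(e)$.*

*Proof.* Contracting the clusters turns $P$ into a walk from $s$ to $t$ in $H$. This walk contains a simple $s$–$t$ path, whose edges come, in order, from edges $e_1,\dots,e_m$ of $P$. If $e=uv$ joins $V_i$ to $V_j$, then by (1) the corresponding edge of $H$ has length
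$$d(t_i,t_j)\le 2D(u)+\ell(e)+2D(v)\le 2h(e).$$
So $d_H(s,t)\le2\sum_{i=1}^m h(e_i)$. The simple path visits no cluster twice, so $\{e_1,e_3,\dots\}$ and $\{e_2,e_4,\dots\}$ are both rainbow. Let $M$ be the one with the larger total $h$. ∎

**Lemma 3.** *For every fixed $F\subseteq E$, we have $\Pr[F\text{ is rainbow}]\le p(F)$.*

*Proof.* We prove the following by downward induction on $j=k+1,\dots,1$. The case $j=1$ is the lemma.

> Given any values of $R_1,\dots,R_{j-1}$, any set $F$ of edges that are free after these rounds ends up rainbow with probability at most $p(F)$.

This is trivial for $F=\emptyset$, which by Lemma 1 is the only case when $j=k+1$. So let $j\le k$ and $F\ne\emptyset$.

With the earlier radii fixed, $V_j$ grows with $R_j$. Let $r\ge1$ be the least value of $R_j$ for which $V_j$ contains an endpoint of an edge of $F$, or $r=\infty$ if there is no such value. It suffices to prove the bound conditionally on each of two cases.

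*Case $R_j<r$.* The edges of $F$ stay free, and the induction hypothesis gives the bound $p(F)$.

*Case $R_j\ge r$.* Before revealing $R_j$, fix an edge $e=uv\in F$ such that $u$ is in the cluster at radius $r$. Then $u\in V_j$, and
$$d(t_j,v)\le rD(u)+\ell(e)\le r\,\bigl(D(u)+\ell(e)\bigr).$$
The free neighbour $v$ of $u$ stays out of $V_j$ only if it fails (1). This forces
$$\frac r{R_j}>x,\qquad\text{where } x=\frac{D(v)}{D(u)+\ell(e)}\in[0,1].$$
We have $\Pr[\,r/R_j\le x\mid R_j\ge r\,]=x^\lambda$. Using Bernoulli's inequality and then $|D(u)-D(v)|\le\ell(e)$, we get
$$\Pr[\,v\notin V_j\mid R_j\ge r\,]\le1-x^\lambda\le\lambda(1-x)=\lambda\,\frac{D(u)+\ell(e)-D(v)}{D(u)+\ell(e)}\le\lambda\,\frac{2\ell(e)}{h(e)/2}=p(e). \tag{2}$$
For $F$ to be rainbow, round $j$ must leave $v$ and all edges of $F\setminus\{e\}$ free. For each value of $R_j$ that does so, the induction hypothesis says that $F\setminus\{e\}$ ends up rainbow with probability at most $p(F\setminus\{e\})$. So in this case $F$ is rainbow with probability at most $p(e)\,p(F\setminus\{e\})=p(F)$. ∎

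### Proof of Theorem 1

For each pair of distinct terminals $s,t$, fix a shortest $s$–$t$ path $P$, viewed as a set of edges. Let $L=d(s,t)$ be its length. Count its rainbow subsets with weights:
$$Z_P=\sum_{\substack{F\subseteq P\\ F\text{ rainbow}}}\ \prod_{e\in F}\frac{h(e)}L .$$
By Lemma 3,
$$\mathbb E\,Z_P\le\sum_{F\subseteq P}\prod_{e\in F}\frac{p(e)h(e)}L=\prod_{e\in P}\Bigl(1+\frac{4\lambda\,\ell(e)}L\Bigr)\le\exp(4\lambda)=k^{12}. \tag{3}$$
Markov's inequality gives $\Pr[Z_P>k^{15}]\le k^{-3}$. Also $\Pr[R_j>2]=2^{-\lambda}\le k^{-2}$. There are $\binom k2$ paths and $k$ radii. So with probability at least $1-\frac3{2k}>0$, all $Z_P\le k^{15}$ and all $R_j\le2$. Assume this happens.

Fix $s,t$, and let $M\subseteq P$ be the rainbow set from Lemma 2. An edge $e=uv$ of $P$, with $u$ nearer to $s$, satisfies
$$h(e)\le d(s,u)+\ell(e)+d(v,t)=L.$$
Since $2^y\le1+y$ for $y\in[0,1]$, and every subset of $M$ is rainbow,
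$$2^{\sum_{e\in M}h(e)/L}\le\prod_{e\in M}\Bigl(1+\frac{h(e)}L\Bigr)=\sum_{F\subseteq M}\prod_{e\in F}\frac{h(e)}L\le Z_P\le k^{15}. \tag{4}$$
Therefore $d_H(s,t)\le4\sum_{e\in M}h(e)\le60\log_2k\cdot L$. ∎

*Remark.* The existence statement also holds when edges of length zero are allowed. Give them length $\varepsilon>0$. Among the finitely many terminal partitions, one works along a sequence $\varepsilon\to0$. Both $d$ and $d_H$ are continuous in the lengths, so this partition works at $\varepsilon=0$.

## 3. A by-product: a deterministic algorithm

**Theorem 2.** *Given rational edge lengths, a terminal partition with distortion at most $56\log_2k$ can be computed in deterministic polynomial time.*

*Proof.* We use the method of conditional expectations. Section 2 used only that $\lambda\ge1$, $2^{-\lambda}\le k^{-2}$ and $\exp(4\lambda)\le k^{12}$. So we may take $\lambda$ to be a multiple of $1/20$ in $[2\log_2k,\,3\ln k]$, which keeps all arithmetic rational.

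Say that round $j$ *cuts* an edge if the edge is free before the round and $V_j$ contains exactly one of its endpoints. For each of the $\binom k2$ fixed paths $P$, write $w_e=h(e)/L$, where $L$ is the length of $P$. Define
$$\Phi_j(P)=\prod_{i=1}^{j}\Bigl(1+\sum_{\substack{e\in P\\ \text{cut in round }i}}w_e\Bigr)\cdot\prod_{\substack{e\in P\\ \text{free after round }j}}\bigl(1+p(e)w_e\bigr),\qquad \Phi_j=\sum_P\Phi_j(P).$$
As in (3), $\Phi_0\le\binom k2k^{12}\le k^{14}/2$.

*The potential does not increase in expectation.* Fix $R_1,\dots,R_{j-1}$ and let $R_j$ be random. Let $A$ be the set of edges of $P$ that are free before round $j$. Remove from $\Phi_{j-1}(P)$ and $\Phi_j(P)$ their common factors with $i<j$, and expand what remains. This gives, respectively,
$$\sum_{F\subseteq A}p(F)\prod_{e\in F}w_e\qquad\text{and}\qquad\sum_{F\subseteq A}q(F)\prod_{e\in F}w_e,$$
where
$$q(F)=\begin{cases}p(F)&\text{if all edges of $F$ stay free,}\\ p(F\setminus\{e\})&\text{if round $j$ cuts $e\in F$ and the other edges of $F$ stay free,}\\ 0&\text{otherwise.}\end{cases}$$
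Given $F$, take $r$ and $e=uv$ as in the proof of Lemma 3. If $R_j<r$, then $q(F)=p(F)$. If $R_j\ge r$, then $e$ does not stay free, so $q(F)\le p(F\setminus\{e\})\cdot\mathbf 1[v\notin V_j]$. By (2), $\mathbb E\,q(F)\le p(F)$. Hence $\mathbb E\,\Phi_j\le\Phi_{j-1}$.

*The algorithm.* In round $j$, choose $R_j\in[1,2]$ to minimize $\Phi_j$. It suffices to try the value $1$ and the ratios $d(t_j,v)/D(v)\le2$ for $v\notin T$, so this takes polynomial time. A random radius lies in $[1,2]$ with probability at least $1-k^{-2}$, and $\Phi_j\ge0$. So the chosen radius gives $\Phi_j\le\Phi_{j-1}/(1-k^{-2})$. Since $(1-k^{-2})^k\ge1-1/k\ge\frac12$, we end with $\Phi_k\le2\Phi_0\le k^{14}$.

*The distortion.* Each edge of a rainbow set $M\subseteq P$ is cut in the round that forms the earlier of its two clusters. These rounds are distinct for distinct edges of $M$. Thus
$$\prod_{e\in M}(1+w_e)\le\Phi_k(P)\le k^{14}.$$
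The first inequality of (4) and Lemma 2 now give distortion at most $4\cdot14\log_2k$. ∎

## References

1. Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
2. G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.* 34(2), 2005.
3. T.-H. H. Chan, D. Xia, G. Konjevod, A. Richa. A tight lower bound for the Steiner point removal problem on trees. APPROX-RANDOM 2006.
4. K. Chandrasekaran, C. Chekuri, Q. Chen, W. Zhu. Improved lower bound for Steiner point removal. arXiv:2610.00177, 2026.
5. Y. Chen, Z. Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. SODA 2024. arXiv:2310.07862.
6. Y. K. Cheung. Steiner point removal — distant terminals don't (really) bother. SODA 2018. arXiv:1703.08790.
7. M. Englert, A. Gupta, R. Krauthgamer, H. Räcke, I. Talgam-Cohen, K. Talwar. Vertex sparsifiers: new results from old techniques. *SIAM J. Comput.* 43(4), 2014.
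8. A. Filtser. Steiner point removal with distortion $O(\log k)$. SODA 2018. arXiv:1706.08115.
9. A. Filtser. Steiner point removal with distortion $O(\log k)$ using the Relaxed-Voronoi algorithm. *SIAM J. Comput.* 48(2), 2019. arXiv:1808.02800, where the algorithm is called Noisy-Voronoi.
10. A. Filtser, R. Krauthgamer, O. Trabelsi. Relaxed Voronoi: a simple framework for terminal-clustering problems. SOSA 2019. arXiv:1809.00942.
11. A. Gupta. Steiner points in tree metrics don't (really) help. SODA 2001.
12. L. Kamma, R. Krauthgamer, H. L. Nguyen. Cutting corners cheaply, or how to remove Steiner points. *SIAM J. Comput.* 44(4), 2015.
13. A. Panconesi, A. Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff–Hoeffding bounds. *SIAM J. Comput.* 26(2), 1997.
14. J. P. Schmidt, A. Siegel, A. Srinivasan. Chernoff–Hoeffding bounds for applications with limited independence. *SIAM J. Discrete Math.* 8(2), 1995.
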